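\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\M{{\mathcal M}}

\title[Sub-additive thermodynamic formalism]{Sub-additive thermodynamic formalism for transitive countable Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sub-additive sequences with a local quasi-multiplicativity property on an arbitrary transitive countable Markov shift. The class contains all almost-additive Bowen sequences and the norms of all irreducible products of invertible matrices. We prove the variational principle with no boundedness assumption. For finite pressure we show that there is at most one equilibrium measure, that it is Bernoulli up to a period, and we determine when it exists. We also construct an almost-additive Bowen sequence which is not at bounded distance from the Birkhoff sums of any Borel function. This answers a question of Cuneo.
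\end{abstract}

\maketitle

\section{Introduction}

Non-additive thermodynamic formalism replaces the Birkhoff sums of a function by a sequence $\F=\{\log f_n\}_{n=1}^\infty$. The model case is that in which $f_n$ is the norm of a product of $n$ matrices. Such a sequence is always sub-additive, but it is almost-additive only under strong assumptions such as positivity. Over a finite alphabet, the almost-additive theory is due to Barreira \cite{ba} and Mummert \cite{mu}. Feng \cite{fe} and Feng and K\"aenm\"aki \cite{fk} treated general matrices by means of a weaker property, quasi-multiplicativity.

Over a countable alphabet an equilibrium measure need not exist. For a single function of summable variations, existence is governed by the recurrence properties introduced by Sarig \cite{s1,s2}, and uniqueness was proved by Buzzi and Sarig \cite{bs}. These results hold on every transitive shift. Gibbs measures, in contrast, exist only on shifts with the big images and preimages (BIP) property \cite{s3}.

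Iommi and Yayama \cite{iy} combined the two theories. For almost-additive Bowen sequences on a mixing shift they proved the variational principle when $\sup f_1<\infty$ \cite[Theorem 3.1]{iy}. Assuming also the BIP property and $\sum_a\sup f_1|_{C_a}<\infty$, they constructed a mixing Gibbs measure, which is the unique equilibrium measure if its entropy is finite \cite[Theorem 4.1]{iy}.

Later work has relaxed either the assumption on the sequence or the assumption on the shift. K\"aenm\"aki and Reeve \cite{kr} and K\"aenm\"aki and Morris \cite{km} studied quasi-multiplicative sequences and matrices on the full shift. Iommi, Lacalle and Yayama \cite{ily} extended the Gibbs theory to finitely irreducible shifts. In their setting finite pressure forces finite irreducibility, and not every almost-additive sequence is covered. In the other direction, Littin, Corredor and Beltr\'an \cite{lcb} recently removed the BIP property for almost-additive sequences. They construct almost Ruelle--Perron--Frobenius measures, show that these are finite exactly in the positive recurrent case, prove uniqueness of equilibrium measures, and obtain existence by a tightness argument. We claim no novelty for these facts in the almost-additive case. Their approach uses the lower bound for $f_{n+m}$ in the definition of almost-additivity, which fails for general matrices.

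Here we remove both assumptions at once. The shift is any transitive countable Markov shift. The sequence is sub-additive, and quasi-multiplicative in a local sense, with connecting words and constants that may depend on the symbols to be connected (Section \ref{sec:def}). We prove the variational principle with no bound on $f_1$ (Theorem \ref{vp}). Our main result, Theorem \ref{main}, concerns sequences of finite pressure $P$. It shows that an invariant measure with a local Gibbs property exists if and only if
\[
\limsup_{n\to\infty}e^{-nP}Z_n(\F,a)>0 ,
\]
where $Z_n(\F,a)$ is the partition function over periodic points. This measure is unique, it is Bernoulli up to a period, and it is the only possible equilibrium measure. The summability assumption of \cite{iy} is by itself enough for it to exist.

To our knowledge, the unbounded variational principle, the criterion above and the Bernoulli property are new in this generality even for almost-additive sequences. For a single regular function see \cite{ijt}, \cite{s2} and \cite{s4,da} respectively, and \cite{fv} for the summable case. As in \cite{bs}, we induce on a symbol. We use no transfer operator, and the renewal equation, which is not available, is replaced by an argument that cuts a block out of an orbit (Lemma \ref{renewal}).

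Two examples mark the limits of the theory. In Section \ref{ex1} we show that the variational principle can fail without quasi-multiplicativity. In Section \ref{ex2} we show that even almost-additive Bowen sequences cannot be reduced to functions in the Bowen class, which answers a question of Cuneo \cite[Section 4.2]{cu} in the negative. Finally, in Section \ref{le} we apply the results to maximal Lyapunov exponents. Every family of invertible $d\times d$ matrices over a transitive shift has at most $d$ ergodic measures maximising a finite free energy, and at most one if it is irreducible.

\section{Definition of the Gurevich pressure}\label{sec:def}

Let $(\Sigma,\sigma)$ be a one-sided topologically transitive Markov shift over a finite or countable alphabet $S$. A \emph{path} of length $|u|=n\ge0$ from $a$ to $b$ is an admissible word $u=u_0\dots u_n$ with $u_0=a$ and $u_n=b$. It is a \emph{loop at $a$} if $a=b$. Its cylinder is $C_u=\{x:x_0\dots x_n=u\}$. If $v$ starts where $u$ ends, $uv$ denotes the concatenation in which the common symbol is written once, so that $|uv|=|u|+|v|$.

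Let $f_n:\Sigma\to(0,\infty)$ be continuous. The sequence $\F=\{\log f_n\}_{n=1}^\infty$ is \emph{sub-additive} if $f_{n+m}\le f_n\cdot f_m\circ\sigma^n$ for all $n,m$. It is \emph{almost-additive} if $|\log f_{n+m}-\log f_n-\log f_m\circ\sigma^n|\le C$ for some constant $C$ and all $n,m$. Put
\[
f(u)=\sup\{f_{|u|}(x):x\in C_u\}\quad\text{if }|u|\ge1,\qquad f(u)=1\quad\text{if }|u|=0 .
\]

\begin{defi}\label{lqm}
A sub-additive sequence $\F$ is \emph{locally quasi-multiplicative} if the following two conditions hold.
\begin{itemize}
\item[(B)] There is $M\ge1$ such that $f_n(x)\le Mf_n(y)$ whenever $x_i=y_i$ for $0\le i\le n$.
\item[(Q)] For all $a,b\in S$ there are $c_{ab}>0$ and a finite set $W_{ab}$ of paths from $a$ to $b$ such that, for every path $u$ ending at $a$ and every path $v$ starting at $b$,
\[
\sum_{w\in W_{ab}}f(uwv)\ge c_{ab}f(u)f(v).
\]
\end{itemize}
\end{defi}

Condition (B) is slightly weaker than the Bowen condition of \cite{iy}, in which $x$ and $y$ share only $n$ coordinates. It makes $f(u)$ finite, and sub-additivity gives $f(uv)\le f(u)f(v)$. No uniformity in $a,b$ is required in (Q), so it places no restriction on the shift.

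\begin{rem}\label{aa}
Let $\F$ be almost-additive and satisfy (B). Replacing $f_n$ by $e^Cf_n$ affects none of the conclusions below. The new sequence is sub-additive and satisfies
\begin{equation}\label{super}
f(uv)\ge e^{-2C}M^{-2}f(u)f(v).
\end{equation}
Hence (Q) holds with $W_{ab}$ consisting of any one path from $a$ to $b$. Thus every sequence considered in \cite[Theorems 3.1 and 4.1]{iy} is covered.
\end{rem}

Until the end of Section \ref{sg}, $\F$ is locally quasi-multiplicative. We write $X\lesssim Y$ if $X/Y$ is bounded by a constant depending only on $\F$ and on the symbols that have been fixed. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$.

\begin{defi}
For $a\in S$ let $Z_n(\F,a)=\sum_{\sigma^nx=x,\ x_0=a}f_n(x)$. Let $Z_n^*(\F,a)$ be the same sum restricted to the points with $x_i\ne a$ for $0<i<n$. The \emph{Gurevich pressure} of $\F$ is
\[
P(\F)=\limsup_{n\to\infty}\frac1n\log Z_n(\F,a).
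\]
\end{defi}

By (B), $Z_n(\F,a)$ is within a factor $M$ of the sum of $f(u)$ over the loops at $a$ of length $n$. Applying (Q) twice, each time with one path of length zero, we get for every path $u$ from $b$ to $b'$
\begin{equation}\label{close}
\sum_{w\in W_{ab}}\sum_{w'\in W_{b'a}}f(wuw')\ge c_{ab}c_{b'a}f(u).
\end{equation}
The case $b=b'$ shows that $P(\F)$ does not depend on $a$.

Fix $a\in S$ and write $W=W_{aa}$, $c=c_{aa}$. Let $R$ be the set of loops at $a$ of positive length which visit $a$ only at their endpoints. Every loop $u$ at $a$ is, in a unique way, a word in the alphabet $R$. We denote its number of letters by $\|u\|$. A set of loops at $a$ is \emph{homogeneous} if $|u|$ is a positive constant on it, or if $\|u\|$ is. Put $K(s)=c^{-1}\sum_{w\in W}e^{s|w|}$.

\begin{lema}\label{key}
Let $s\in\R$ and let $E$ be a finite homogeneous set with
\[
\sum_{u\in E}f(u)e^{-s|u|}>K(s).
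\]
Let $Y\subset\Sigma$ be the finite state Markov shift formed by the transitions that occur in $E\cup W$. Then
\[
\limsup_{n\to\infty}\frac1n\log\sum_{\sigma^nx=x,\ x\in Y\cap C_a}f_n(x)>s .
\]
\end{lema}

\begin{proof}
Write the sum over $E$ as $\theta K(s)$ with $\theta>1$. Let $L$ be twice the largest length in $E\cup W$. Let $B_j$ be the sum of $f(v)e^{-s|v|}$ over the loops $v$ at $a$ in $Y$ with $|v|\le jL$. For $u_1,\dots,u_j\in E$, condition (Q) gives
\[
\sum_{w_1,\dots,w_{j-1}\in W}f(u_1w_1u_2\cdots w_{j-1}u_j)\ge c^{j-1}f(u_1)\cdots f(u_j).
\]
Multiply by $e^{-s(|u_1|+\dots+|u_j|)}$ and sum over the $u_i$. When the $w_i$ are fixed, the concatenation determines the $u_i$, because $E$ is homogeneous. Hence $(cK(s))^{j-1}B_j\ge c^{j-1}(\theta K(s))^j$, that is, $B_j\ge K(s)\theta^j$. If the conclusion failed, $B_j$ would grow subexponentially by (B).
\end{proof}

\begin{coro}\label{bound}
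We have $P(\F)>-\infty$. If $P=P(\F)<\infty$ and
\[
g(u):=f(u)e^{-P|u|},
\]
then $\sum_{u\in E}g(u)\le K:=\max\{1,K(P)\}$ for every homogeneous set $E$.
\end{coro}

\begin{proof}
For the first claim apply Lemma \ref{key} to a single loop and a very negative $s$. For the second, apply it with $s=P$ to the finite subsets of $E$.
\end{proof}

The weight $g$ satisfies $g(uv)\le g(u)g(v)$. It also satisfies (Q) and \eqref{close}, with other constants. We set $G_k=\sum_{u\in R^k}g(u)$, so that
\begin{equation}\label{G}
G_0=1,\qquad G_k\le K,\qquad G_{k+l}\le G_kG_l .
\end{equation}

\section{The variational principle}\label{sec:var}

If $\mu$ is an invariant probability measure with $\log^+f_1\in L^1(\mu)$, Kingman's theorem gives
\[
\F_*(\mu):=\lim_{n\to\infty}\frac1n\int\log f_n\,d\mu=\inf_n\frac1n\int\log f_n\,d\mu=\int\lim_{n\to\infty}\frac1n\log f_n\,d\mu .
\]
Let $\M(\F)$ be the set of such measures with $\F_*(\mu)>-\infty$. When $\sup f_1<\infty$, this is the class used in \cite{iy}. If $\mu\in\M(\F)$, then almost all its ergodic components lie in $\M(\F)$, and $h(\mu)$ and $\F_*(\mu)$ are the averages of their values on the components.

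\begin{teo}\label{vp}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift and let $\F$ be locally quasi-multiplicative. Then
\[
P(\F)=\sup\{h(\mu)+\F_*(\mu):\mu\in\M(\F)\}.
\]
The supremum may be restricted to ergodic measures supported on finite state Markov shifts contained in $\Sigma$.
\end{teo}

We first recall the inducing procedure. Concatenation identifies $\Omega=R^{\N_0}$ with the set of points of $C_a$ that return to $C_a$ infinitely often. The first return map becomes the full shift $T$, and the return time becomes $\tau(\omega)=|\omega_0|$. Put $\tau_k=\sum_{i<k}\tau\circ T^i$, and let $[u]=C_u\cap\Omega$ for a loop $u$ at $a$. The map $\mu\mapsto\eta=\mu(\,\cdot\,|C_a)$ is a bijection from the ergodic measures with $\mu(C_a)>0$ onto the ergodic $T$-invariant probabilities with $\int\tau\,d\eta<\infty$. The formulas of Kac and Abramov read
\[
\int\tau\,d\eta=\frac1{\mu(C_a)},\qquad h(\eta)=\frac{h(\mu)}{\mu(C_a)} .
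\]
Suppose that $P<\infty$, and let $\psi_k(\omega)=\log g(\omega_0\cdots\omega_{k-1})$. By (B) we have $|\psi_k-\log f_{\tau_k}+P\tau_k|\le\log M$. So if $\log^+f_1\in L^1(\mu)$, the theorems of Kingman and Birkhoff give
\begin{equation}\label{exp}
\lim_{k\to\infty}\frac{\psi_k}{k}=\frac{\F_*(\mu)-P}{\mu(C_a)}\qquad\eta\text{-a.e.}
\end{equation}

\begin{lema}\label{ent}
Suppose that $P<\infty$. Let $\mu\in\M(\F)$ be ergodic with $\mu(C_a)>0$, and let $\Delta(\mu)=(h(\mu)+\F_*(\mu)-P)/\mu(C_a)$. Then, for every $k\ge1$,
\[
k\Delta(\mu)\le\sum_{u\in R^k}\eta[u]\log\frac{g(u)}{\eta[u]}\le\log G_k .
\]
In particular $\Delta(\mu)\le0$.
\end{lema}

\begin{proof}
The sequence $\psi_k$ is sub-additive over $T$, and $\psi_k\le\log K$. Let $\gamma$ be the finite limit in \eqref{exp}. By Kingman's theorem $\int\psi_k\,d\eta\ge k\gamma$, so $\psi_k$ is integrable. Let $H_k=-\sum_{u\in R^k}\eta[u]\log\eta[u]$. Summing the inequalities
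\[
\eta[u]\log\frac{g(u)}{G_k\,\eta[u]}\le\frac{g(u)}{G_k}-\eta[u]
\]
shows that $H_k$ is finite and that $H_k+\int\psi_k\,d\eta\le\log G_k$. Thus the partition of $\Omega$ by the first letter is a generator of finite entropy, and $H_k\ge kh(\eta)$. Since $\Delta(\mu)=h(\eta)+\gamma$, both inequalities follow. The last claim follows from $G_k\le K$ by letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vp}]
Every ergodic measure gives positive mass to some $C_a$. So Lemma \ref{ent} and the ergodic decomposition give $h(\mu)+\F_*(\mu)\le P(\F)$ on $\M(\F)$.

Let $s<P(\F)$ be real. The sequence $e^{-sn}Z_n(\F,a)$ is not bounded, so Lemma \ref{key} applies to some finite set of loops of equal length. Distinct points of period $n$ differ in their first $n$ coordinates. Hence the topological pressure of $\F$ on the compact shift $Y$ given by that lemma exceeds $s$. By \cite[Theorem 1.1]{cfh}, the topological pressure of a continuous sub-additive sequence on a compact system, when it is not $-\infty$, is the supremum of $h+\F_*$ over the invariant measures with $\F_*>-\infty$. So some invariant measure on $Y$ has $h+\F_*>s$, and then so does one of its ergodic components.
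\end{proof}

\begin{defi}
If $P(\F)<\infty$, a measure $\mu\in\M(\F)$ is an \emph{equilibrium measure} for $\F$ if $h(\mu)+\F_*(\mu)=P(\F)$.
\end{defi}

\section{Local Gibbs measures}\label{sg}

Recall that an invariant probability $\mu$ is \emph{Gibbs} if, for some $P'$, the ratio $\mu(C_{x_0\dots x_{n-1}})/e^{-nP'}f_n(x)$ is bounded away from $0$ and $\infty$. The argument of \cite{s3} shows that this forces the BIP property, also for sub-additive sequences. Indeed, it gives $\mu(C_{ab})\le D\mu(C_a)\mu(C_b)$ for some constant $D$. So the successors of any symbol have total mass at least $1/D$, as do its predecessors, and both sets meet a fixed finite set of symbols. On a general shift the constants must therefore be allowed to depend on the endpoints.

\begin{defi}
An invariant probability measure $\mu$ is \emph{locally Gibbs} for $\F$ if there are $P'\in\R$ and constants $D_{ab}\ge1$ such that, for all $a,b\in S$ and every path $u$ from $a$ to $b$,
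\[
\frac1{D_{ab}}\le\frac{\mu(C_u)}{e^{-P'|u|}f(u)}\le D_{ab}.
\]
\end{defi}

Such a measure has full support. A Gibbs measure of an almost-additive sequence is locally Gibbs. We say that $\mu$ is \emph{Bernoulli up to a period} if its natural extension splits into $\kappa<\infty$ cyclically permuted sets, on each of which $\sigma^\kappa$ is isomorphic to a Bernoulli shift. It is \emph{Bernoulli} if $\kappa=1$.

\begin{teo}\label{main}
Let $(\Sigma,\sigma)$ be a transitive countable Markov shift, let $\F$ be locally quasi-multiplicative with $P=P(\F)<\infty$, and let $a\in S$. The following are equivalent.
\begin{itemize}
\item[(i)] $\limsup_{n\to\infty}e^{-nP}Z_n(\F,a)>0$.
\item[(ii)] $\sum_ne^{-nP}Z_n(\F,a)=\infty$ and $\sum_nne^{-nP}Z_n^*(\F,a)<\infty$.
\item[(iii)] $\F$ has a locally Gibbs measure.
\end{itemize}
When they hold we call $\F$ \emph{positive recurrent}. Moreover:
\begin{enumerate}
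\item If $\F$ is positive recurrent, it has exactly one locally Gibbs measure $\mu_\F$. This measure is ergodic and Bernoulli up to a period. It is Bernoulli if $\F$ is almost-additive and $\Sigma$ is mixing. Its entropy is finite if and only if $\sum_{r\in R}g(r)|\log g(r)|<\infty$.
\item $\F$ has at most one equilibrium measure. It has one if and only if it is positive recurrent, $h(\mu_\F)<\infty$ and $\log^+f_1\in L^1(\mu_\F)$. In that case the equilibrium measure is $\mu_\F$.
\item If $\sum_{b\in S}\sup f_1|_{C_b}<\infty$, then $P<\infty$ holds automatically and $\F$ is positive recurrent. If in addition $h(\mu_\F)<\infty$, then $\mu_\F$ is the unique equilibrium measure.
\end{enumerate}
\end{teo}

The period in (1) cannot be removed in general, even for matrices over a finite full shift \cite{mo1}.

We divide the proof into lemmas, assuming $P<\infty$ in all of them. Let $z_n$ be the sum of $g(u)$ over the loops at $a$ of length $n$, with $z_n=0$ for $n<0$. Then $z_n\asymp e^{-nP}Z_n(\F,a)$ for $n\ge1$, and $\sum_nz_n=\sum_kG_k$. We say that $\F$ is \emph{recurrent at $a$} if this sum is infinite. By \eqref{G}, this happens exactly when $G_k\ge1$ for all $k$. Condition (ii) says that $\F$ is recurrent at $a$ and that $\sum_{r\in R}|r|g(r)<\infty$.

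The first lemma is a version of \cite[Theorems 3.5 and 3.6]{kr}. We include a short proof.

\begin{lema}\label{nu}
If $\F$ is recurrent at $a$, there is an ergodic $T$-invariant probability $\nu$ on $\Omega$ such that $\nu[u]\asymp g(u)$ for all loops $u$ at $a$.
\end{lema}

\begin{proof}
Put
\[
t_{ij}(u)=\sum_{p\in R^i,\ q\in R^j}g(puq),\qquad m_N(u)=\frac1{N^2}\sum_{0\le i,j<N}t_{ij}(u).
\]
Then $t_{ij}(u)\le K^2g(u)$. Using (Q) twice,
\[
\sum_{w,w'\in W}t_{i+\|w\|,\,j+\|w'\|}(u)\gtrsim G_iG_j\,g(u)\ge g(u).
\]
Along a subsequence, $m_N(u)$ converges for every $u$, and by these bounds the limit satisfies $m(u)\asymp g(u)$. Both $\sum_{r\in R}m_N(ur)$ and $\sum_{r\in R}m_N(ru)$ differ from $m_N(u)$ by at most $K^2g(u)/N$. Their terms are at most $K^2g(u)g(r)$, which is summable in $r$. By dominated convergence, $\sum_rm(ur)=\sum_rm(ru)=m(u)$. So $m$, once normalised, defines a $T$-invariant probability $\nu$.

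For loops $u,v$ and $j\ge0$, condition (Q) gives
\[
\sum_{w,w'\in W}\nu\big([u]\cap T^{-(\|u\|+\|w\|+j+\|w'\|)}[v]\big)\gtrsim g(u)G_jg(v)\gtrsim\nu[u]\nu[v].
\]
Hence $\lim_N\frac1N\sum_{n<N}\nu(A\cap T^{-n}B)\gtrsim\nu(A)\nu(B)$ for cylinders $A,B$. The limit exists for all Borel sets, and it is additive and continuous in each of $A$ and $B$. So the inequality holds for all Borel sets. Taking $A$ invariant and $B=\Omega\setminus A$ proves ergodicity.
\end{proof}

\begin{lema}\label{renewal}
Conditions \textup{(i)} and \textup{(ii)} are equivalent.
\end{lema}

\begin{proof}
Each condition implies recurrence at $a$, so $\nu$ is defined. Let $E_n$ be the set where $\tau_k=n$ for some $k\ge0$. Then $\nu(E_n)\asymp z_n$ and $\int\tau\,d\nu\asymp\sum_r|r|g(r)$. If this integral is finite, Birkhoff's theorem gives $\frac1N\sum_{n<N}\nu(E_n)\to1/\int\tau\,d\nu>0$. So (ii) implies (i).

For the converse put $t_j=\sum_{r\in R,\,|r|>j}g(r)$. For fixed $n$ and $w$, consider the cylinders $[uwr]$ with $r\in R$ and $|u|\le n<|u|+|r|$. They are disjoint, because $r$ is the letter that is being traversed at time $n+|w|$. Thus, by (Q),
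\begin{equation}\label{last}
\sum_{j\ge0}z_{n-j}t_j\lesssim\sum_{w\in W}\ \sum_{|u|\le n<|u|+|r|}\nu[uwr]\le\#W .
\end{equation}

We claim that there is a constant $D$ such that, for every loop $v$ at $a$ of positive length,
\begin{equation}\label{cut}
z_n\le D\sum_{w\in W}z_{n-|v|+|w|}+\varepsilon_n(v),\qquad\text{with }\lim_{n\to\infty}\varepsilon_n(v)=0 .
\end{equation}
The point is that $D$ does not depend on $v$. Let $A_k$ be the set of $\omega$ for which $T^i\omega\in[v]$ for fewer than $k\nu[v]/2$ indices $0\le i<k$. By ergodicity, $\nu(A_k)\to0$. Let $B_{k,n}=\{\tau_{k+\|v\|}\le n\}$. Then
\[
\nu(E_n)\le\nu(A_k)+\nu(\Omega\setminus B_{k,n})+\frac2{k\nu[v]}\sum_{i<k}\nu\big(E_n\cap B_{k,n}\cap T^{-i}[v]\big).
\]
The $i$-th set in the sum is covered by the cylinders $[pvq]$ with $p\in R^i$ and $|p|+|q|=n-|v|$. We cut out $v$ and join $p$ to $q$ by (Q). For fixed $i$ and $w$ the loop $pwq$ determines $p$ and $q$, so
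\[
\sum_{p,q}\nu[pvq]\lesssim g(v)\sum_{p,q}g(p)g(q)\lesssim\nu[v]\sum_{w\in W}z_{n-|v|+|w|}.
\]
The factors $k$ and $\nu[v]$ cancel. Letting first $n\to\infty$ and then $k\to\infty$ proves \eqref{cut}.

Fix a loop $v$ of length $\ell\ge1$. Apply \eqref{cut} to $v,v^2,\dots,v^J$, multiply by $t_\ell,t_{2\ell},\dots,t_{J\ell}$ and add. By \eqref{last},
\[
\Big(\limsup_{n\to\infty}z_n\Big)\sum_{i=1}^Jt_{i\ell}\lesssim1
\]
uniformly in $J$. If (i) holds, then $\sum_it_{i\ell}<\infty$. Since $t_j$ is non-increasing and $t_0\le K$, we obtain $\sum_r|r|g(r)=\sum_{j\ge0}t_j<\infty$.
\end{proof}

\begin{lema}\label{gibbs}
If \textup{(ii)} holds, then the ergodic measure that induces $\nu$ is locally Gibbs. Conversely, if $\F$ has a locally Gibbs measure, then $P'=P$, condition \textup{(i)} holds at every symbol, and there is no other locally Gibbs measure.
\end{lema}

\begin{proof}
Assume (ii), and let $\mu$ be the measure that induces $\nu$. Then $\mu(C_u)\asymp g(u)$ for loops at $a$. Fix $b,b'\in S$, and let $u$ be a path from $b$ to $b'$. By invariance, $\mu(C_u)\ge\mu(C_{wuw'})$ for $w\in W_{ab}$ and $w'\in W_{b'a}$. So \eqref{close} gives $\mu(C_u)\gtrsim g(u)$.

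For the upper bound, let $p$ range over the paths from $a$ to $b$ that contain $a$ only in the first position. Let $q$ range over the paths from $b'$ to $a$ that contain $a$ only in the last position. Almost every point of the natural extension visits $a$ both in the past and in the future. Hence
\[
\mu(C_u)=\sum_{p,q}\mu(C_{puq})\lesssim g(u)\sum_pg(p)\sum_qg(q).
\]
For fixed $w\in W_{ba}$, the loops $pw$ are distinct and have the same number of letters. By (Q) and \eqref{G},
\[
\sum_pg(p)\lesssim\sum_{w\in W_{ba}}\sum_pg(pw)\le K\,\#W_{ba}.
\]
The sum over $q$ is finite for the same reason. So $\mu$ is locally Gibbs.

Now let $\mu'$ be any locally Gibbs measure and let $b\in S$. Up to factors bounded in $n$, the number $e^{-nP'}Z_n(\F,b)$ equals $\mu'(C_b\cap\sigma^{-n}C_b)$. This sequence is bounded, and its Ces\`aro limit is at least $\mu'(C_b)^2>0$. So $P'=P$ and (i) holds at $b$. By Lemma \ref{renewal}, the measure $\mu$ above exists. The measures $\mu$ and $\mu'$ are uniformly comparable on the cylinders of loops at $b$. By Poincar\'e recurrence these cylinders generate the Borel sets of $C_b$ modulo null sets of both measures. Hence $\mu'\ll\mu$ on every $C_b$. As $\mu$ is ergodic, $\mu'=\mu$.
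\end{proof}

This proves that (i), (ii) and (iii) are equivalent and independent of $a$. It also defines $\mu_\F$.

\begin{lema}\label{escape}
Let $\mu_j\in\M(\F)$ be ergodic measures with $h(\mu_j)+\F_*(\mu_j)\to P$ and $\mu_j(C_a)\ge\delta>0$. Then $\F$ is positive recurrent. Moreover, if $\mu$ is an ergodic equilibrium measure, then $\F$ is positive recurrent and $\mu=\mu_\F$.
\end{lema}

\begin{proof}
We have $\Delta(\mu_j)\to0$, so Lemma \ref{ent} gives $G_k\ge1$ for all $k$. Hence $\nu$ is defined. Let $\eta_j$ be the measure induced by $\mu_j$. By Lemmas \ref{ent} and \ref{nu}, there is a constant $D$ such that
\[
\sum_{u\in R^k}\eta_j[u]\log\frac{\eta_j[u]}{\nu[u]}\le D-k\Delta(\mu_j).
\]
Let $A$ be a union of cylinders $[u]$ with $u\in R^k$. The log-sum inequality, applied to $A$ and to its complement, gives
\begin{equation}\label{kl}
\eta_j(A)\log\frac1{\nu(A)}\le D+\log2-k\Delta(\mu_j).
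\end{equation}
Take $A=\{\tau_k\le2k/\delta\}$. By Kac's formula and Markov's inequality, $\eta_j(A)\ge1/2$. Letting $j\to\infty$ we obtain $\nu(\tau_k\le2k/\delta)\ge e^{-2D}/4$ for every $k$. If $\int\tau\,d\nu$ were infinite, then $\tau_k/k\to\infty$ almost everywhere, which is impossible. So (ii) holds.

If $\mu$ is an ergodic equilibrium measure, choose $a$ with $\mu(C_a)>0$ and take $\mu_j=\mu$. Then $\Delta(\mu)=0$, so the right side of \eqref{kl} does not depend on $k$. Any Borel set can be approximated by such sets $A$ with respect to $\eta+\nu$. It follows that $\eta\ll\nu$. Hence $\eta=\nu$ and $\mu=\mu_\F$.
\end{proof}

\begin{lema}\label{finite}
Let $\F$ be positive recurrent. Then $h(\mu_\F)<\infty$ if and only if $\sum_{r\in R}g(r)|\log g(r)|<\infty$. If this holds and $\log^+f_1\in L^1(\mu_\F)$, then $\mu_\F$ is an equilibrium measure.
\end{lema}

\begin{proof}
The series converges exactly when $H_1=-\sum_r\nu[r]\log\nu[r]$ is finite. There is a constant $D$ such that $\nu[uv]\le D\nu[u]\nu[v]$ for all loops $u,v$. Let $\xi$ be a finite partition whose elements are unions of cylinders $[r]$, $r\in R$. Then
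\[
\nu(A\cap B)\le D\nu(A)\nu(B)\quad\text{for }A\in\xi,\ B\in\bigvee_{i=1}^kT^{-i}\xi .
\]
Therefore $h(\nu)\ge H_\nu(\xi)-\log D$. Taking the supremum over $\xi$ gives $H_1-\log D\le h(\nu)\le H_1$. The first claim follows from Abramov's formula.

If $H_1<\infty$, the Shannon--McMillan--Breiman theorem and Lemma \ref{nu} give $\psi_k/k\to-h(\nu)$ almost everywhere. By \eqref{exp}, $\F_*(\mu_\F)=P-h(\mu_\F)$.
\end{proof}

For the Bernoulli property we use a theorem of Berbee \cite{be}, see also \cite[Section 4]{br}. Let $(X_i)_{i\in\Z}$ be a stationary ergodic process. Let $\beta(n)\in[0,1]$ be the total variation distance between the joint law of $((X_i)_{i\le0},(X_i)_{i\ge n})$ and the product of its two marginals. This sequence is non-increasing, and the process is \emph{weak Bernoulli} if $\beta(n)\to0$. Berbee's theorem states that $\lim\beta(n)=1-1/\kappa$ for some $\kappa\in\N\cup\{\infty\}$. If $\kappa<\infty$, the $\sigma^\kappa$-invariant $\sigma$-algebra consists of $\kappa$ cyclically permuted atoms, and conditionally on each atom the process of consecutive $\kappa$-blocks is weak Bernoulli.

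A weak Bernoulli process with countably many states is isomorphic to a Bernoulli shift. Indeed, its finite-valued codings of one coordinate are Bernoulli by \cite{fo}, and an increasing union of Bernoulli factors is Bernoulli \cite{or}. For matrices over a finite alphabet, absolute continuity with respect to a product measure was used for the same purpose by Morris \cite{mo2}.

\begin{lema}\label{bern}
The measure $\mu_\F$ is Bernoulli up to a period. It is Bernoulli if $\F$ is almost-additive and $\Sigma$ is mixing.
\end{lema}

\begin{proof}
Let $(X_i)$ be the coordinate process of the natural extension. Fix a path $e=ab$ of length one, and let $B=\{X_0=a,\ X_1=b\}$. For loops $u$ at $a$ and $v$ at $b$, the local Gibbs property gives
\begin{equation}\label{prod}
\mu_\F(C_{uev})\lesssim g(u)g(v)\lesssim\mu_\F(C_u)\mu_\F(C_v).
\end{equation}
Consider the events that $(X_i)_{i\le0}$ ends with $u$ and $(X_i)_{i\ge1}$ begins with $v$. Those for which $u$ and $v$ each make $k$ returns form a partition of $B$, up to a set which is null for both the joint law and the product law. These partitions refine one another and generate. So \eqref{prod} shows that, on $B$, the joint law is absolutely continuous with respect to the product. As $B$ has positive probability, $\beta(1)<1$. Hence $\kappa<\infty$, which proves the first claim.

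If $\F$ is almost-additive, then by \eqref{super} the inequalities \eqref{prod} can be reversed. So the two laws are equivalent on $B$. A $\sigma^\kappa$-invariant set agrees almost everywhere with a set depending only on the past, and also with one depending only on the future. Its indicator is therefore almost everywhere constant on $B$. Thus $B$ lies in a single atom, and $\kappa$ divides every $n$ for which $B\cap\sigma^{-n}B$ has positive probability. If $\Sigma$ is mixing, this includes all large $n$, because $\mu_\F$ has full support. So $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of (i)--(iii) and part (1) are contained in Lemmas \ref{renewal}, \ref{gibbs}, \ref{finite} and \ref{bern}.

By Theorem \ref{vp}, almost every ergodic component of an equilibrium measure is an equilibrium measure. By Lemma \ref{escape}, $\F$ is then positive recurrent and these components equal $\mu_\F$. An equilibrium measure lies in $\M(\F)$ and has finite entropy. Together with Lemma \ref{finite}, this proves (2).

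For (3), let $\lambda_b=\sup f_1|_{C_b}$ and $\Lambda=\sum_b\lambda_b$. Then $Z_n(\F,a)\le\Lambda^n$, so $P<\infty$. By Theorem \ref{vp} there are ergodic measures $\mu_j$, each carried by finitely many symbols, with $h(\mu_j)+\F_*(\mu_j)\to P$. Suppose that $\mu_j(C_b)\to0$ for every $b$, so that in particular $S$ is infinite. For a finite set $I\subset S$ put $m_j=\sum_{b\in I}\mu_j(C_b)$. The log-sum inequality gives
\begin{align*}
h(\mu_j)+\F_*(\mu_j)&\le\sum_b\mu_j(C_b)\log\frac{\lambda_b}{\mu_j(C_b)}\\
&\le\log2+m_j\log\Lambda+(1-m_j)\log\sum_{b\notin I}\lambda_b .
\end{align*}
Letting $j\to\infty$ and then $I\uparrow S$ gives $P=-\infty$, contrary to Corollary \ref{bound}. So Lemma \ref{escape} applies to a subsequence and to some symbol, and $\F$ is positive recurrent. The last assertion follows from (2), since $f_1\le\Lambda$.
\end{proof}

\section{Example 1: Failure of the variational principle}\label{ex1}

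Condition (Q) cannot be omitted from Theorem \ref{vp}, even when $f_1$ is bounded and the entropy is finite. To a vertex $a$ attach, for each $m\ge0$, one loop of length $2m+1$, these loops being otherwise disjoint. The resulting shift is mixing. Let
\[
H=\begin{pmatrix}9&0\\0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
On the $m$-th loop, label the first $m$ edges by $H^{-1}$, the middle edge by $U$, and the last $m$ edges by $H$. Let $f_n(x)$ be the operator norm of the product of the labels of the first $n$ edges of $x$, with later edges on the left. This sequence is sub-additive and satisfies (B). The product along the $m$-th loop is
\[
H^mUH^{-m}=\begin{pmatrix}1&9^m\\0&1\end{pmatrix}.
\]
So $Z_{2m+1}(\F,a)\ge9^m$, and the Gurevich pressure at $a$ is at least $\log3$.

On the other hand, every ergodic measure $\mu$ gives positive mass to $C_a$. After $k$ loops with indices $m_1,\dots,m_k$, the norm of the product lies between $1$ and $1+k9^{\max m_i}$. Since the return time is integrable, $\max_{i\le k}m_i=o(k)$ almost everywhere. Hence $\F_*(\mu)=0$. There are at most $2^n$ loops of length $n$ at $a$, so Theorem \ref{vp} with $f_n\equiv1$ gives $h(\mu)\le\log2$. Therefore
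\[
\sup\{h(\mu)+\F_*(\mu):\mu\in\M(\F)\}\le\log2<\log3 .
\]

\section{Example 2: An almost-additive sequence with no Bowen potential}\label{ex2}

Write $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$. A continuous function $\phi$ is in the \emph{Bowen class} if $|S_n\phi(x)-S_n\phi(y)|$ is bounded, uniformly in $n$, over the pairs with $x_i=y_i$ for $0\le i<n$. A measure is \emph{quasi-Bernoulli} if the logarithms of the measures of its cylinders form an almost-additive sequence.

Cuneo \cite{cu} proved that every almost-additive sequence on a compact system is within $o(n)$ of $S_n\phi$ for some continuous $\phi$. He asked whether a Bowen sequence always admits such a $\phi$ in the Bowen class, and observed that every quasi-Bernoulli measure would then be Gibbs for a continuous function. It is known that $\phi$ cannot always be H\"older \cite{bkm,hs}. In the positive direction, Carrasco and Rodriguez Hertz \cite{cr} obtain a bounded error almost everywhere, with a measurable function adapted to a chosen measure. We show that no Borel function gives a bounded error everywhere. We use one of the counting quasimorphisms of Brooks \cite{bk}. The link between quasimorphisms and thermodynamic formalism is the subject of \cite{cr}.

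In this section words are concatenated in the ordinary way. Let $S=\{\alpha,\beta,\alpha^{-1},\beta^{-1}\}$, and let $\pi$ send a word over $S$ to the element it represents in the free group on $\alpha,\beta$. For $\gamma$ in this group, let $\rho(\gamma)$ be the number of occurrences of $\alpha\beta$ and $\beta\alpha$ in its reduced form, minus the number of occurrences of their inverses. On the full shift over $S$ define
\[
\log f_n(x)=\rho(\pi(x_0\dots x_{n-1})).
\]
We have $\rho(\gamma^{-1})=-\rho(\gamma)$, and $\rho$ is additive up to an error of at most $1$ on products without cancellation. Any two elements can be written without cancellation as $\gamma_1\delta$ and $\delta^{-1}\gamma_2$, with $\gamma_1\gamma_2$ reduced. It follows that $\F$ is almost-additive with $C=3$. It is a Bowen sequence, because $f_n$ depends only on $x_0,\dots,x_{n-1}$.

\begin{teo}\label{cuneo}
For every real Borel function $\phi$ on $S^{\N_0}$ or on $S^{\Z}$,
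\[
\sup_{n\ge1}\sup_x|S_n\phi(x)-\log f_n(x)|=\infty .
\]
Consequently, no $\phi$ in the Bowen class satisfies $\|S_n\phi-\log f_n\|_\infty=o(n)$. Moreover, the Gibbs measure of $\F$ is quasi-Bernoulli but is not Gibbs for any Borel function.
\end{teo}

\begin{proof}
A function on $S^{\N_0}$ may be regarded as a function on $S^\Z$, so we work on $S^\Z$. Suppose that $E_n=S_n\phi-\log f_n$ is uniformly bounded. The restriction of a Borel function to a suitable dense $G_\delta$ set $X$ is continuous \cite[Theorem 8.38]{ke}. Intersecting the translates of $X$, we may assume that $\sigma X=X$.

Call a group element \emph{positive} if it is a non-empty product of the letters $\alpha$ and $\beta$. Let
\[
V=\{E_n(x):x\in X,\ n\ge1,\ \pi(x_0\dots x_{n-1})\text{ is positive}\}.
\]
This set is non-empty and bounded. We claim that
\begin{equation}\label{diam}
|2t-j|\le\sup V-\inf V\qquad\text{for all }t\in V\text{ and }j\in\{0,2\}.
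\end{equation}

Let $t=E_n(x)$ be as in the definition of $V$, and put $u=x_0\dots x_{n-1}$ and $\gamma=\pi(u)$. There is a positive word $\zeta$ of two letters such that
\[
\rho(\gamma\zeta\gamma)=2\rho(\gamma)+\rho(\zeta)+j .
\]
Indeed, for $j=0$ take the last letter of $\gamma$ followed by its first letter. For $j=2$ interchange $\alpha$ and $\beta$ in that word.

Given $\varepsilon>0$, choose $L$ such that $|S_n\phi(y)-S_n\phi(x)|<\varepsilon$ for every $y\in X$ that agrees with $x$ in the positions $-L,\dots,n+L-1$. Write this block of $x$ as $puq$, where $p$ and $q$ have $L$ letters each. Consider the unreduced word
\[
z=q\,q^{-1}\,\zeta\,p^{-1}\,p ,
\]
and let $m$ be its number of letters. It begins with $q$, it ends with $p$, and $\pi(z)=\zeta$. As $X$ is dense, some $y\in X$ reads $puzuq$ from position $-L$ onwards. Both copies of $u$ in this word are preceded by $p$ and followed by $q$. The numbers $E_{2n+m}(y)$ and $E_m(\sigma^ny)$ belong to $V$, and their difference is
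\[
S_n\phi(y)+S_n\phi(\sigma^{n+m}y)-2\rho(\gamma)-j .
\]
This is within $2\varepsilon$ of $2t-j$, which proves \eqref{diam}.

Taking $j=0$ and $t\to\sup V$ in \eqref{diam} gives $\sup V+\inf V\le0$. Taking $j=2$ and $t\to\inf V$ gives $\sup V+\inf V\ge2$. This contradiction proves the first assertion.

Suppose now that $\phi$ is in the Bowen class and that $\|E_n\|_\infty=o(n)$. If $\sigma^nx=x$, then $|E_{kn}(x)-kE_n(x)|\le3k$ for all $k$, and so $|E_n(x)|\le3$. Every word of $n$ letters begins such a periodic point. By the Bowen property $E_n$ is uniformly bounded, which is impossible.

Finally, $\F$ has a Gibbs measure by \cite[Theorem 4.1]{iy}, and this measure is quasi-Bernoulli because $\F$ is almost-additive. If it were Gibbs for $\phi$, then adding a suitable constant to $\phi$ would make $E_n$ uniformly bounded.
\end{proof}

\section{Maximal Lyapunov exponents of products of matrices}\label{le}

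Let $(\Sigma,\sigma)$ be a transitive countable Markov shift, and assign a matrix $A_e\in GL_d(\R)$ to each path $e$ of length one. This includes the case of one matrix per symbol. For $u=e_1\cdots e_n$ put $A_u=A_{e_n}\cdots A_{e_1}$, and let $A_u$ be the identity if $|u|=0$. Fix $t>0$ and define, using the Euclidean operator norm,
\[
f_n(x)=\|A_{x_0\dots x_n}\|^t .
\]
Then $\F$ is sub-additive and satisfies (B), and $\F_*(\mu)$ is $t$ times the maximal Lyapunov exponent of $\mu$. We call the family \emph{irreducible} if, for some $a\in S$, no subspace other than $0$ and $\R^d$ is preserved by $A_u$ for all loops $u$ at $a$.

\begin{teo}\label{mat}
Let $\Sigma$ and $\F$ be as above.
\begin{enumerate}
\item If the family is irreducible, then $\F$ is locally quasi-multiplicative, so Theorems \ref{vp} and \ref{main} apply to it.
\item For an arbitrary family, suppose that $P^*=\sup_{\mu\in\M(\F)}(h(\mu)+\F_*(\mu))$ is finite. Then at most $d$ ergodic measures attain the supremum.
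\end{enumerate}
\end{teo}

The finite full shift case is due to Feng and K\"aenm\"aki \cite{fk}, and the countable full shift is treated in \cite{km}. The compactness argument in (1) is that of Feng \cite{fe}, and the reduction to diagonal blocks in (2) follows \cite{fk}.

\begin{proof}
(1) Let $X,Y$ be non-zero $d\times d$ matrices. The images of $A_wX$, as $w$ ranges over the loops at $a$, span a non-zero invariant subspace, which must be $\R^d$. So $YA_wX\ne0$ for some $w$. The set of pairs of matrices of norm one is compact. Hence there are a finite set $W$ of loops at $a$ and $c>0$ such that
\[
\max_{w\in W}\|YA_wX\|\ge c\|X\|\|Y\|\qquad\text{for all }X,Y .
\]
Given $b,b'\in S$, fix paths $p$ from $b$ to $a$ and $q$ from $a$ to $b'$. Take $X=A_pA_u$ and $Y=A_vA_q$. Since $A_p$ and $A_q$ are invertible, (Q) holds with $W_{bb'}=\{pwq:w\in W\}$.

(2) Choose a maximal chain $0=V^0\subsetneq\dots\subsetneq V^m=\R^d$ of subspaces preserved by the loops at $a$. For a path $p$ from $a$ to $b$ put $V_b^i=A_pV^i$. This does not depend on $p$, because for any path $q$ from $b$ to $a$ it equals $A_q^{-1}V^i$. At each symbol $b$ use an orthonormal basis adapted to the chain $(V_b^i)$. The norms are unchanged, and the matrices become block upper triangular. By maximality, the diagonal blocks form $m\le d$ irreducible families of invertible matrices. Let $\F^1,\dots,\F^m$ be the associated sequences. Each is bounded above by $\F$.

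We claim that $\F_*(\mu)=\max_i\F^i_*(\mu)$ for every ergodic $\mu\in\M(\F)$. Let $\bar A_u$ be the block diagonal part of $A_u$. Conjugation by the block scalar matrix $\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^m)$, with $0<\varepsilon<1$, multiplies the block $(i,j)$ by $\varepsilon^{j-i}$. It does not change the exponent. By Kingman's theorem, for every $n$,
\[
\F_*(\mu)\le\frac tn\int\log\big(\|\bar A_{x_0\dots x_n}\|+\varepsilon d^2\|A_{x_0\dots x_n}\|\big)\,d\mu(x).
\]
Let $\varepsilon\to0$, using monotone convergence, and then let $n\to\infty$. Since $\|\bar A_u\|$ is the largest norm of a diagonal block, the claim follows.

By (1) and Theorem \ref{vp}, $P(\F^i)$ is a supremum over measures carried by finitely many symbols. Such measures in $\M(\F^i)$ also lie in $\M(\F)$, so $P(\F^i)\le P^*$. If an ergodic $\mu$ attains $P^*$, the claim gives an index $i$ with $\mu\in\M(\F^i)$ and $h(\mu)+\F^i_*(\mu)=P^*$. So $\mu$ is an equilibrium measure for $\F^i$. By Theorem \ref{main}, each $\F^i$ has at most one.
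\end{proof}

\begin{rem}
The bound $d$ is attained. On the full shift on $d$ symbols, let $A_i$ be the diagonal matrix with entry $2$ in position $i$ and $1$ elsewhere. The $d$ diagonal blocks have the same pressure and distinct equilibrium measures. Thus uniqueness in Theorem \ref{main} fails without (Q). By Section \ref{ex1}, the number $P^*$ of a reducible family may be smaller than its Gurevich pressure.
\end{rem}

\begin{rem}
Irreducible families need not be almost-additive. Suppose that two loops at $a$ carry $H=\operatorname{diag}(2,1/2)$ and the rotation $J$ through a right angle. The family is irreducible, while $\|H^nJH^n\|=1$ and $\|H^n\|\,\|JH^n\|=4^n$. On a shift without the BIP property, such a family is neither almost-additive, as required in \cite{iy,lcb}, nor defined over a finitely irreducible shift, as required for the Gibbs theory in \cite{kr,km,ily}.
\end{rem}

\end{document}
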